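\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem*{thmA}{Theorem 1.1}
\newtheorem*{thmB}{Theorem 1.2}
\newcommand{\R}{\mathbb R}

\title[Average decay by comparison of volumes]{Average decay of the Fourier transform of a convex set by comparison of volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brandolini, Hofmann and Iosevich proved that every bounded convex domain $B\subset\R^d$ satisfies
\[
\Big(\int_{S^{d-1}}|\widehat\chi_B(R\omega)|^2\,d\omega\Big)^{1/2}\lesssim R^{-\frac{d+1}{2}}. \tag{$*$}
\]
We give a simpler proof of $(*)$. The hard part of the original argument, which treats the directions far from the normal, is replaced by an inclusion between two sets and a computation of their volumes in polar coordinates. Neither the divergence theorem nor a partition of the boundary is needed, and no estimate for curvature or for the variation of the normal is used. The method also yields their theorem for $C^{3/2}$ boundaries.
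\end{abstract}

\maketitle

\section*{Introduction}

Consider a bounded open set $B\subset\R^d$, $d\ge2$, and the Fourier transform of its characteristic function, normalized by
\[
\widehat f(\xi)=\int_{\R^d}e^{-i\xi\cdot z}f(z)\,dz .
\]
For a ball, $\widehat\chi_B(R\omega)=O(R^{-\frac{d+1}2})$ uniformly in $\omega\in S^{d-1}$. For a cube, the decay along the normal to a face is only $R^{-1}$. The difference disappears in the mean square, since both sets satisfy
\[
\Big(\int_{S^{d-1}}|\widehat\chi_B(R\omega)|^2\,d\omega\Big)^{1/2}\lesssim R^{-\frac{d+1}{2}}. \tag{0.1}
\]
Here and below, the constant implied by $\lesssim$ may depend on $B$ but not on $R$. The ball shows that the exponent cannot be improved. Applications of (0.1) to lattice points and to distance sets are described in \cite{BHI03}.

For sufficiently smooth boundaries, (0.1) is due to Varchenko \cite{Var83}. Podkorytov \cite{Pod91} obtained it for all planar convex sets from a pointwise bound for $\widehat\chi_B$ in terms of caps. That bound already fails for a double cone in $\R^3$; see \cite{BCT25}. Brandolini, Hofmann and Iosevich \cite{BHI03} proved (0.1) in every dimension, both for convex sets and for sets with $C^{3/2}$ boundary. Recently Iosevich, Merlo and Mourgoglou \cite{IMM26} showed, by a considerably more elaborate argument, that the exact threshold among H\"older classes is $C^{1,1/4}$. For convex sets they refer to \cite{BHI03}, which contains the only earlier proof of that case known to us for general $d$.

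The proof in \cite{BHI03} passes to the boundary by the divergence theorem and cuts the boundary into pieces by means of the Gauss map. For each piece, the ``singular'' directions, which lie near its normals, are handled by a short integration by parts on the sphere. Most of the work goes into the other directions. There the piece is written as a graph over each member of a rotating family of hyperplanes. One then uses a discrete integration by parts, a second oscillatory kernel estimate, the maximal theorem, and an interpolation whose endpoint is a bound for the total curvature of plane sections.

The present proof rests on the following observation. To approximate the translate $B-h$, move each boundary point along its ray from the origin until it meets the translate of its own supporting hyperplane. The resulting star-shaped set contains $B-h$, and its volume is $|B|+O(|h|^2)$. For $|h|\approx1/R$, the error is small enough to be discarded by Plancherel's theorem. The displacement of a boundary point now depends only on the normal component of $h$, so a suitable average over $h$ cancels the non-singular directions exactly. Only the easy directions remain.

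For those we use the argument of \cite{BHI03}, including its observation that a direction close to the normals at two points is transverse to the chord between them. Differences at scale $1/R$ also appear in that paper, where they are applied to the gradient of a graph. The inequality (2.11) below is the classical trace inequality of Agmon and H\"ormander \cite{AH76}; we include its short proof. Averaging translates against a band-limited function is a standard way to localize in frequency. What we believe to be new is the comparison set, and the exact cancellation it produces.

\section*{Section 1: The $L^2$-average estimates}

We prove both theorems of \cite{BHI03}.

\begin{thmA}
If $B\subset\R^d$ is bounded, open and convex, then for all $R>0$
\[
\int_{S^{d-1}}|\widehat\chi_B(R\omega)|^2\,d\omega\lesssim R^{-(d+1)}. \tag{1.1}
\]
\end{thmA}

\begin{thmB}
The estimate $(1.1)$ also holds for every bounded open set $B$ with $C^{3/2}$ boundary. This means that $\partial B$ is of class $C^1$, with unit normal $n$, and is covered by finitely many relatively open sets, in each of which all points $P,Q$ satisfy
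\[
|(P-Q)\cdot n(Q)|\lesssim|P-Q|^{3/2}. \tag{1.2}
\]
\end{thmB}

\section*{Proof of Theorem 1.1}

We write $\|\cdot\|$ for the norm of $L^2(S^{d-1},d\omega)$, and $t_+=\max(t,0)$. Since $|\widehat\chi_B|\le|B|$, we may assume that $R\ge1$. After a translation, $0\in B$.

\subsection*{Comparison of volumes}
Each ray from the origin meets $\partial B$ once, so polar coordinates take the form
\[
\int_{\R^d}f=\int_{\partial B}\int_0^\infty f(tx)\,t^{d-1}\,dt\,d\mu(x),
\qquad d\mu(x)=|x|^d\,d\theta,\quad \theta=\frac{x}{|x|}.
\]
The measure $\mu$ is finite. Since $x\mapsto x/|x|$ is Lipschitz on $\partial B$,
\[
\mu\{x':|x'-x|\le r\}\lesssim r^{d-1}\qquad(x\in\partial B,\ r>0). \tag{2.1}
\]
At each $x\in\partial B$ choose a supporting hyperplane, that is, a vector $\nu(x)$ with
\[
\nu(x)\cdot x=1,\qquad \nu(x)\cdot z<1\quad\text{for all }z\in B. \tag{2.2}
\]
The function $\nu$ is bounded, because $B$ contains a ball about the origin. It is measurable, because it agrees $\mu$-almost everywhere with the gradient of the Minkowski functional of $B$.

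For $h\in\R^d$ define
\[
B_h=\{tx:\ x\in\partial B,\ 0\le t<1-\nu(x)\cdot h\}.
\]
If $tx+h\in B$, then $t+\nu(x)\cdot h<1$ by (2.2). Hence $B-h\subset B_h$. The difference $D_h=B_h\setminus(B-h)$ lies in a ball of radius $\lesssim1+|h|$, and its volume is $|B_h|-|B|$. By polar coordinates and Taylor's formula,
\[
\begin{aligned}
|D_h|+|D_{-h}|
&=\frac1d\int_{\partial B}\big[(1-\nu\cdot h)_+^d+(1+\nu\cdot h)_+^d-2\big]\,d\mu\\
&\lesssim|h|^2(1+|h|)^{d-2}.
\end{aligned}
\tag{2.3}
\]

\subsection*{Decomposition of the Fourier transform}
Taking Fourier transforms in the identity $\chi_{B-h}-\chi_B=(\chi_{B_h}-\chi_B)-\chi_{D_h}$ gives
\[
(e^{i\xi\cdot h}-1)\widehat\chi_B(\xi)
=\int_{\partial B}\int_1^{1-\nu(x)\cdot h}e^{-it\xi\cdot x}\,t_+^{d-1}\,dt\,d\mu(x)-\widehat\chi_{D_h}(\xi),
\]
where the inner integral is oriented. Put $\xi=R\omega$, $h=y/R$ and $t=1+s/R$. With $b(x,\omega,s)=e^{-is\omega\cdot x}(1+s/R)_+^{d-1}$, we get
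\[
\begin{aligned}
(e^{i\omega\cdot y}-1)\widehat\chi_B(R\omega)
={}&\frac1R\int e^{-iR\omega\cdot x}\int_0^{-\nu(x)\cdot y}b(x,\omega,s)\,ds\,d\mu(x)\\
&-\widehat\chi_{D_{y/R}}(R\omega).
\end{aligned}
\tag{2.4}
\]

Fix a Schwartz function $\phi$ on $\R^d$ with $\widehat\phi(0)=1$ and $\widehat\phi(\xi)=0$ for $|\xi|\ge\frac12$. Multiply (2.4) by $\phi(y)e^{-i\omega\cdot y}$ and integrate in $y$. The factor on the left becomes $\widehat\phi(0)-\widehat\phi(\omega)=1$, so
\[
\begin{aligned}
\widehat\chi_B(R\omega)
&=\frac1R\int e^{-iR\omega\cdot x}a(x,\omega)\,d\mu(x)
-\int_{\R^d}\phi(y)e^{-i\omega\cdot y}\,\widehat\chi_{D_{y/R}}(R\omega)\,dy\\
&=I-II,
\end{aligned}
\tag{2.5}
\]
where
\[
a(x,\omega)=\int_{\R^d}\phi(y)e^{-i\omega\cdot y}\Big(\int_0^{-\nu(x)\cdot y}b(x,\omega,s)\,ds\Big)dy. \tag{2.6}
\]
We show that $\|I\|$ and $\|II\|$ are both $\lesssim R^{-\frac{d+1}2}$.

\subsection*{Non-singular directions}
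We claim that
\[
a(x,\omega)=0\quad\text{whenever}\quad\operatorname{dist}\big(\omega,\R\nu(x)\big)\ge\tfrac12. \tag{2.7}
\]
Let $n=\nu(x)/|\nu(x)|$, and let $m(\tau)$ be the integral of $\phi(y)e^{-i\omega\cdot y}$ over the hyperplane $n\cdot y=\tau$. Then $\widehat m(\lambda)=\widehat\phi(\omega+\lambda n)=0$ for every $\lambda\in\R$, so $m=0$. The inner integral in (2.6) is constant on each of these hyperplanes, and (2.7) follows from Fubini's theorem.

\subsection*{Singular directions}
Differentiating (2.6) under the integral sign gives, uniformly in $x$ and $R\ge1$,
\[
|\partial_\omega^\alpha a(x,\omega)|\lesssim\int_{\R^d}|\phi(y)|(1+|y|)^{d+|\alpha|}\,dy\lesssim1
\qquad(|\alpha|\le d). \tag{2.8}
\]
By (2.7), on the sphere $a=a_++a_-$, where $a_\pm(x,\cdot)$ is supported in the cap of angular radius $\pi/6$ about $\pm\nu(x)/|\nu(x)|$. These two caps are disjoint, so the functions $a_\pm(x,\cdot)$ are also bounded in $C^d(S^{d-1})$. We treat $a_+$; the argument for $a_-$ is the same with $\omega$ replaced by $-\omega$.

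If $a_+(x,\omega)\ne0$, then $\omega=\lambda\nu(x)+w$ with $\lambda>0$ and $|w|\le\frac12$. For $x'\in\partial B$ we have $\nu(x)\cdot(x'-x)\le0$ by (2.2), and hence $\omega\cdot(x'-x)\le\frac12|x'-x|$. Exchanging $x$ and $x'$, we find that
\[
|\omega\cdot(x-x')|\le\tfrac12|x-x'|\quad\text{whenever}\quad a_+(x,\omega)\,a_+(x',\omega)\ne0. \tag{2.9}
\]
Consider the kernel
\[
K(x,x')=\int_{S^{d-1}}e^{-iR\omega\cdot(x-x')}a_+(x,\omega)\overline{a_+(x',\omega)}\,d\omega .
\]
For $x\ne x'$ put $v=(x-x')/|x-x'|$ and write $\omega=\tau v+\sqrt{1-\tau^2}\,\eta$, with $\eta$ a unit vector orthogonal to $v$. Then $d\omega=(1-\tau^2)^{\frac{d-3}2}d\tau\,d\eta$, and the exponential is $e^{-iR|x-x'|\tau}$. By (2.9), the amplitude is supported in $|\tau|\le\frac12$. Integrating by parts $d$ times in $\tau$, and using also the trivial bound, we obtain $|K(x,x')|\lesssim(1+R|x-x'|)^{-d}$. Therefore, by (2.1),
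\[
\begin{aligned}
\Big\|\int e^{-iR\omega\cdot x}a_+(x,\omega)\,d\mu(x)\Big\|^2
&=\iint K(x,x')\,d\mu(x)\,d\mu(x')\\
&\lesssim\sum_{j\ge0}2^{-jd}\Big(\frac{2^j}R\Big)^{d-1}\lesssim R^{-(d-1)}.
\end{aligned}
\tag{2.10}
\]
Thus $\|I\|\lesssim R^{-\frac{d+1}2}$.

\subsection*{The remainder}
If $g\in L^2(\R^d)$ is supported in a ball of radius $L$, then
\[
\|\widehat g(R\omega)\|^2\le C_d\,L\,R^{-(d-1)}\int_{\R^d}|g|^2. \tag{2.11}
\]
Indeed, the sphere is covered by the $2d$ caps $\pm\omega_j\ge d^{-1/2}$, and by symmetry it suffices to consider $\omega_d\ge d^{-1/2}$. There $\omega=(\omega',\omega_d)$ and $d\omega\le\sqrt d\,d\omega'$. By the Cauchy--Schwarz inequality in the last variable,
\[
|\widehat g(R\omega)|^2\le2L\int_\R\Big|\int_{\R^{d-1}}e^{-iR\omega'\cdot u}g(u,t)\,du\Big|^2dt .
\]
Integrating the right side over $\omega'\in\R^{d-1}$ and applying Plancherel's theorem gives (2.11).

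Take $g=\chi_{D_{y/R}}$, so that $L\lesssim1+|y|$. By (2.3),
\[
\|\widehat\chi_{D_{y/R}}(R\omega)\|^2\lesssim R^{-(d+1)}(1+|y|)^{d+1}.
\]
Since $\phi$ decreases rapidly, Minkowski's inequality gives $\|II\|\lesssim R^{-\frac{d+1}2}$. This proves Theorem 1.1. \qed

\subsection*{A remark on the constant}
The constant in (1.1) can be taken to be $C_d(\operatorname{diam}B)^{d-1}$. The proof gives a constant depending only on $d$ and on the radii of two concentric balls, one inside $B$ and one containing $B$. For any vector $e$, looking at lines parallel to $e$ gives the familiar identity
\[
\chi_B=\chi_{B+[0,e]}+\chi_{B+[-e,0]}-\chi_{B+[-e,e]}.
\]
Suppose that $\operatorname{diam}B=1$, and apply this with each coordinate vector in turn. Then $\chi_B$ becomes a signed sum of the characteristic functions of $3^d$ convex sets. Each contains a unit cube and has diameter at most $1+2\sqrt d$, so the constant depends only on $d$. The general case follows by dilation.

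\section*{Proof of Theorem 1.2}

The same argument applies locally, with vertical lines in place of rays. Again we assume that $R\ge1$.

\subsection*{Reduction to a graph}
Take coordinates $(u,t)\in\R^{d-1}\times\R$ centered at a boundary point, with horizontal tangent plane. Near that point $B$ coincides with $\Omega=\{t<A(u)\}$, where $A(0)=0$ and $\nabla A(0)=0$. By (1.2), for small $u$ and $k$,
\[
|A(u+k)-A(u)-\nabla A(u)\cdot k|\lesssim|k|^{3/2}. \tag{3.1}
\]
Multiply $A$ by $\psi(u/\varepsilon)$, where $\psi\in C_c^\infty$ equals $1$ near the origin and $\varepsilon$ is small. We may then assume that $A$ is defined on $\R^{d-1}$, that $|\nabla A|\le\frac18$, and that (3.1) holds for all $u$ and $k$. By a partition of unity, $\chi_B$ is the sum of a function in $C_c^\infty(\R^d)$ and finitely many functions which, in such coordinates, have the form $f=\zeta\chi_\Omega$ with $\zeta\in C_c^\infty(\R^d)$. It suffices to estimate $\widehat f$.

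For $x=(u,A(u))$ put $\nu(x)=(-\nabla A(u),1)$. Let $d\mu(x)=du$, restricted to the projection of the support of $\zeta$. This measure is finite and satisfies (2.1). Define
\[
\Omega_h=\{x+te_d:\ x\in\partial\Omega,\ t<-\nu(x)\cdot h\},
\qquad g_h=\zeta\chi_{\Omega_h}-f(\cdot+h).
\]
Then $f(\cdot+h)-f=\zeta(\chi_{\Omega_h}-\chi_\Omega)-g_h$. Hence (2.4)--(2.6) hold with $f$ in place of $\chi_B$, with $g_h$ in place of $\chi_{D_h}$, and with
\[
b(x,\omega,s)=e^{-is\omega_d}\,\zeta(x+se_d/R).
\]

\subsection*{The main term}
The proofs of (2.7) and (2.8) are unchanged. If $a(x,\omega)\ne0$, then $\omega=\lambda\nu(x)+w$ with $|\lambda|\le1$ and $|w|\le\frac12$. Since $|\nabla A|\le\frac18$, we have $|\nu(x)\cdot(x-x')|\le\frac14|x-x'|$ for all $x'\in\partial\Omega$. So (2.9) holds with $\frac34$ in place of $\frac12$. This serves equally well in the proof of (2.10), and $\|I\|\lesssim R^{-\frac{d+1}2}$.

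\subsection*{The remainder}
Write
\[
g_h=\zeta\,(\chi_{\Omega_h}-\chi_{\Omega-h})+\big(\zeta-\zeta(\cdot+h)\big)\chi_{\Omega-h}.
\]
The second term has $L^2(\R^d)$ norm $\lesssim|h|$. For $h=(h',h_d)$, the sets $\Omega_h$ and $\Omega-h$ are the regions below the graphs of $A(u)+\nabla A(u)\cdot h'-h_d$ and $A(u+h')-h_d$. By (3.1), the first term therefore has $L^1$ norm $\lesssim|h|^{3/2}$ on each vertical line. Let
\[
G_h(z)=\int_0^1g_h(z+se_d/R)\,ds .
\]
On each vertical line this is a convolution with a kernel of $L^1$ norm $1$ and $L^2$ norm $R^{1/2}$. Since $\zeta$ has compact support, Young's inequality gives
\[
\|G_h\|_{L^2(\R^d)}\lesssim R^{1/2}|h|^{3/2}+|h| .
\]
The function $G_h$ is supported in a ball of radius $\lesssim1+|h|$. Moreover,
\[
\widehat G_h(R\omega)=\widehat g_h(R\omega)\int_0^1e^{is\omega_d}\,ds,
\]
and the last integral has real part at least $\cos1>\frac12$. Applying (2.11) to $G_{y/R}$, we obtain
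\[
\|\widehat g_{y/R}(R\omega)\|\lesssim R^{-\frac{d+1}2}(1+|y|)^2 .
\]
Minkowski's inequality again gives $\|II\|\lesssim R^{-\frac{d+1}2}$, and Theorem 1.2 follows. \qed

\end{document}
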